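\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\Grid}{\mathsf{Grid}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Highway}{\operatorname{Highway}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Two Short Solutions to the Squishy Grid Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The squishy grid problem asks for non-negative weights on the edges of the integer grid under which shortest paths have nearly Euclidean length. Cai, Chen, Du, Filtser, Pettie, and Skora found weights such that any two points at Euclidean distance $D$ have grid distance between $D-1$ and $D+O(D^{8/9})$. We give two short, independent constructions.
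\begin{itemize}
\item The first reproves their theorem in full, with $8/9$ improved to $6/7$. It keeps their \emph{highways}, but settles all conflicts between highways by one rule, applied directly to the infinite grid: each block in a hierarchy of squares keeps at most one line, and prefers that of its parent.
\item The second uses no highways. The weight of an edge is $1\pm(f_i+f_j)$, where $i$ and $j$ index the two diagonal strips that contain the edge and $f$ is an explicit sequence. Distances obey an exact formula and lie between $D-7$ and $D+7$. This disproves the conjecture of Cai et al.\ that constant, or even subpolynomial, additive error is impossible.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $\Grid$ be the graph on $\Z^2$ that joins points at distance $1$. For weights $w:E(\Grid)\to\R_{\ge0}$, write $\dist_w$ for the shortest path distance. Unit weights give the $L_1$ metric, which overestimates Euclidean distances by a factor of up to $\sqrt2$. The \emph{squishy grid problem} asks whether other weights can bring this factor down to $1+o(1)$, and how small the additive error can then be. The main theorem of Cai et al.\ is the following.

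\begin{theorem}[{\cite[Theorem 3.1]{Cai26}}]\label{thm:cai}
There is a weighting $W:E(\Grid)\to\R_{\ge0}$ such that all $u,v\in\Z^2$ satisfy
\[
\|u-v\|_2-1\le\dist_W(u,v)\le\|u-v\|_2+O\big(\|u-v\|_2^{8/9}\big).
\]
\end{theorem}

The purpose of this paper is to give a simple proof of it.

\subsection{History and Related Results}

The approximation of Euclidean distances by a graph on $\Z^2$ goes back to Erd\H{o}s. Pach, Pollack, and Spencer~\cite{PPS90} achieved asymptotic stretch $1+\epsilon$ for each fixed $\epsilon>0$. Burago and Ivanov~\cite{BI15} achieved constant additive error with a weighted graph of bounded degree. They build one layered lattice for each of two cones of directions and lay one over the other, so their graph is not planar.

Cai et al.~\cite{Cai26} prove Theorem~\ref{thm:cai} with highways, which are cheap grid paths that follow straight lines. They take a hierarchy of lines in a finite square, cut the lines into well-separated segments in two rounds, and bound the cost of the resulting gaps. A further step assembles the plane from squares of growing size. They conjecture that no weighting has additive error $O(1)$ at distance $D$, and more strongly that none has error $D^{o(1)}$~\cite[Conjecture 5.1]{Cai26}.

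Pach and Tardos~\cite{PT26} recently adapted the highway construction to unweighted subgraphs of an enlarged grid, obtaining distances between $D-O(1)$ and $D+o(D^{5/6})$. They also begin with finitely many levels of highways, and reach the infinite hierarchy by compactness.

\subsection{Results}

Our first construction proves Theorem~\ref{thm:cai}, including the constant $-1$, with exponent $6/7$. From~\cite{Cai26} we borrow the highways, the repeatedly squared scales, the weight $2$ off the highways, and the idea of detouring along a highway of higher priority. What is new is an inheritance rule on nested blocks. It replaces the cutting procedure, the separation lemma, and the passage from finite to infinite grids. We also weight each highway edge by its projection onto the line, which reduces the analysis of a single highway to the Pythagorean theorem.

\medskip

Our second construction achieves
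\[
\big|\dist_w(u,v)-\|u-v\|_2\big|\le7 ,
\]
which refutes both forms of the conjecture. It gives up the constant $-1$ in the lower bound in exchange for a constant in the upper bound. The layered weights and their dual description are due to Burago and Ivanov~\cite{BI15}. The new observation is that their two layered structures can be \emph{added} on the edges of a single grid. Along the paths served by one structure, the contribution of the other telescopes.

\subsection{Organization}

Section~\ref{sect:blocks} is a complete proof of Theorem~\ref{thm:cai}. Section~\ref{sect:diagonals} gives the construction with constant error. Neither section uses the other, or any result from the literature. Section~\ref{sect:conclusion} states what remains open.

\section{A Construction Based on Nested Blocks}\label{sect:blocks}

The following statement implies Theorem~\ref{thm:cai}.

\begin{theorem}\label{thm:blocks}
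There is a weighting $W:E(\Grid)\to[0,2]$ such that all $u,v\in\Z^2$ satisfy
\[
\|u-v\|_2-1\le\dist_W(u,v)\le\|u-v\|_2+O\big(\|u-v\|_2^{6/7}\big).
\]
\end{theorem}

\subsection{Highways}

The \emph{cell} of a grid point is the unit square centered on it. Let $\ell$ be a line that contains no corner of a cell. The centers of the cells met by $\ell$ form a two-way infinite grid path, $\Highway(\ell)$. Both coordinates are monotone along this path. Hence it meets an axis-parallel square in a subpath, and it contains every grid edge that joins two of its vertices. The \emph{$\ell$-length} of an edge is the length of its orthogonal projection onto $\ell$, and the $\ell$-length of a path is the sum over its edges.

\begin{lemma}\label{lem:highway}
If the subpath of $\Highway(\ell)$ from $p$ to $q$ has $\ell$-length $L$, then $L\le\|p-q\|_2\le L+1$.
\end{lemma}

\begin{proof}
Assume $p\ne q$. By symmetry, $\ell$ has unit direction $(a,b)$ with $a,b\ge0$, and the subpath moves east and north. Then $L=\langle q-p,(a,b)\rangle\le\|p-q\|_2$. The subpath has an edge, so $L\ge\min(a,b)\ge ab$. Since $\ell$ meets the cells of $p$ and $q$, both points are within $(a+b)/2$ of $\ell$. Therefore
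\[
\|p-q\|_2^2\le L^2+(a+b)^2=L^2+2ab+1\le(L+1)^2.\qedhere
\]
\end{proof}

\subsection{The Construction}

\paragraph{Blocks and lines.}
The \emph{levels} are the numbers $k=2,4,16,256,\ldots$, each the square of the one before. The \emph{$k$-blocks} are the translates of $\{0,\ldots,k-1\}^2$ by $k\Z^2$. Each $k$-block lies in a unique $k^2$-block, its \emph{parent}. The \emph{$k$-lines} come in $k$ directions, with parallel lines spaced $k^3$ apart:
\[
y\cos\frac{\pi j}{k}-x\sin\frac{\pi j}{k}=(t+\tau)k^3,\qquad 0\le j<k,\quad t\in\Z.
\]
Here $\tau\in(1/3,2/3)$ is fixed so that none of these lines contains a corner of a cell, which excludes only countably many values. A line \emph{visits} a block if its highway has a vertex in the block.

\paragraph{The rule.}
Every $k$-block $B$ receives at most one line.
\begin{quote}
\emph{If the parent of $B$ has a line that visits $B$, then $B$ inherits that line. Otherwise $B$ picks any one $k$-line that visits it, if there is one.}
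\end{quote}
This recursion has a starting point. All $k$-lines stay at distance $k^3/3$ or more from the origin, so for each $p$ and all large $k$, no $k$-line visits the $k$-block of $p$. We give no line to a block if neither it nor any ancestor is visited by a line of its own level, and apply the rule downward from these blocks.

\paragraph{Weights.}
A vertex $p$ is \emph{owned} by $\ell$ if $\ell$ is the line of the $2$-block of $p$ and $p\in\Highway(\ell)$. Thus a vertex has at most one owner. If both ends of an edge $e$ are owned by the same line $\ell$, let $W(e)$ be the $\ell$-length of $e$. Every other edge is \emph{plain} and has weight $2$.

\begin{observation}\label{obs:own}
If a block $B$ has the line $\ell$, then $\ell$ owns every vertex of $\Highway(\ell)\cap B$, and any two such vertices $p,q$ satisfy $\dist_W(p,q)\le\|p-q\|_2$.
\end{observation}

\begin{proof}
Every smaller block that contains such a vertex is visited by $\ell$, and so inherits it. The highway from $p$ to $q$ stays in $B$, so its weight is its $\ell$-length. Apply Lemma~\ref{lem:highway}.
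\end{proof}

\subsection{Bounding Distances}

\begin{lemma}\label{lem:upper}
Let $D=\|u-v\|_2$. For every level $k$, we have $\dist_W(u,v)\le D+O(k^3+D/k)$.
\end{lemma}

\begin{proof}
Put $R=k^3+D/k$. Some $k$-line $\ell$ passes within $k^3$ of $u$ and makes an angle of at most $\pi/k$ with $\overline{uv}$. So $\Highway(\ell)$ has a subpath $P$ whose ends are within $O(R)$ of $u$ and $v$, and whose $\ell$-length is $L\le D+O(R)$. As all weights are at most $2$, it suffices to join the ends of $P$ at cost $L+O(R)$.

The $k$-block of a vertex of $P$ is visited by $\ell$, so it has a line. Call the vertex \emph{contested} if the block picked a line other than $\ell$, and \emph{inherited} if the block inherited its line. By Observation~\ref{obs:own}, all other vertices of $P$ are owned by $\ell$.

\emph{Contested vertices are few.} A contested vertex is within $2k$ of another $k$-line, which cannot be parallel to $\ell$ because $k^3>2k+1$. Fix one of the other $k-1$ directions, at angle $\gamma$ to $\ell$, so that $\sin\gamma\ge2/k$. Only $O(1+L\sin\gamma/k^3)$ of the $k$-lines in this direction come within $2k$ of $P$, and each is within $2k$ of $O(k/\sin\gamma)$ vertices of $P$. The product is $O(k^2+L/k^2)$. Summing over directions gives $O(k^3+L/k)=O(R)$ contested vertices.

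\emph{Inherited vertices can be bypassed.} The path $P$ meets $O(1+L/k^2)$ of the $k^2$-blocks, each in a subpath. Let $B$ be one that contains inherited vertices, and let $p$ and $q$ be the first and last of them along $P$. The line of $B$ visits the $k$-blocks of $p$ and $q$, so Observation~\ref{obs:own}, applied to $B$, gives
\[
\dist_W(p,q)\le\|p-q\|_2+O(k).
\]
By Lemma~\ref{lem:highway}, we can replace the stretch of $P$ from $p$ to $q$ by a path whose weight is at most the $\ell$-length of that stretch plus $O(k)$. Doing so in every such $B$ costs $O(k+L/k)=O(R)$ extra.

An edge of $P$ that was not replaced has weight equal to its $\ell$-length, unless it touches a contested vertex or an end of a replaced stretch. There are $O(R)$ such exceptions, each of weight at most $2$. The total cost is $L+O(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Let $D=\|u-v\|_2\ge1$. The least level $k\ge D^{1/7}$ satisfies $k\le2D^{2/7}$, so Lemma~\ref{lem:upper} gives the upper bound.

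For the lower bound, take a simple path from $u$ to $v$ and delete its $r$ plain edges. Each of the $r+1$ remaining pieces is a single vertex or a subpath of the highway of one owner. By Lemma~\ref{lem:highway}, its weight is at least the Euclidean distance between its ends minus $1$. The weight of each plain edge is its Euclidean length plus $1$. By the triangle inequality, the path weighs at least $D-(r+1)+r=D-1$.
\end{proof}

\section{A Construction with Constant Error}\label{sect:diagonals}

\begin{theorem}\label{thm:constant}
There is a weighting $w:E(\Grid)\to[0,2]$ such that all $u,v\in\Z^2$ satisfy
\[
\|u-v\|_2-7\le\dist_w(u,v)\le\|u-v\|_2+7.
\]
\end{theorem}

We first compute distances exactly for a family of weightings, and then choose a member of the family.

\subsection{Diagonal Weights}

Use the coordinates $s=x+y$ and $t=x-y$. Let $(f_i)_{i\in\Z}$ be any sequence in $[-\frac12,\frac12]$. On the two ends of an edge $e$, the coordinate $s$ takes values $i,i+1$ and the coordinate $t$ takes values $j,j+1$, for some integers $i$ and $j$. Define
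\[
w(e)=\begin{cases}1+f_i+f_j&\text{if $e$ is horizontal,}\\ 1-f_i-f_j&\text{if $e$ is vertical.}\end{cases}
\]
The reflection $y\mapsto-y$ exchanges $s$ and $t$ and preserves $w$. So it is enough to consider pairs $u,v$ in which $v-u$ has non-negative coordinates.

For $\lambda\in[-\frac12,\frac12]$, define a potential $\phi_\lambda=A_\lambda(s)+\lambda t+F(t)$ on the vertices, where $A_\lambda(0)=F(0)=0$ and
\[
A_\lambda(i+1)-A_\lambda(i)=1-|f_i-\lambda|,\qquad F(j+1)-F(j)=f_j .
\]

\begin{lemma}\label{lem:formula}
If $v-u$ has non-negative coordinates, then
$\displaystyle\dist_w(u,v)=\max_{|\lambda|\le1/2}\big(\phi_\lambda(v)-\phi_\lambda(u)\big)$.
\end{lemma}

\begin{proof}
Traverse an edge $e$ eastward ($\sigma=1$) or northward ($\sigma=-1$). Then $s$ changes by $1$ and $t$ by $\sigma$. The weight is $w(e)=1+\sigma(f_i+f_j)$, and $\phi_\lambda$ changes by $\Delta=1-|f_i-\lambda|+\sigma(\lambda+f_j)$. Hence
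\begin{align}
w(e)-\Delta&=|f_i-\lambda|+\sigma(f_i-\lambda)\ge0,\label{eq:slack}\\
w(e)+\Delta&=2+2\sigma f_j+\sigma(f_i+\lambda)-|f_i-\lambda|\ge1-2\max(|f_i|,|\lambda|)\ge0.\notag
\end{align}
So $|\Delta|\le w(e)$, and every path from $u$ to $v$, monotone or not, weighs at least $\phi_\lambda(v)-\phi_\lambda(u)$.

A monotone path from $u$ to $v$ takes one step for each index $i$ with $s(u)\le i<s(v)$. The number of eastward steps is prescribed, but their positions are free. Place them at the indices with the smallest values $f_i$. Choose $\lambda\in[-\frac12,\frac12]$ with $f_i\le\lambda$ on the eastward steps and $f_i\ge\lambda$ on the northward steps. Then~\eqref{eq:slack} is an equality at every step, and the path weighs exactly $\phi_\lambda(v)-\phi_\lambda(u)$.
\end{proof}

\subsection{Choosing the Sequence}

Burago and Ivanov~\cite{BI15} obtain an estimate like~\eqref{eq:sequence} below from an irrational rotation and Fourier series. We use a halving recursion instead, a variant of the symmetrized van der Corput sequence (see~\cite{FKP15} for a survey).

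\begin{lemma}\label{lem:sequence}
There is a sequence $(f_i)_{i\in\Z}$ in $[-\frac12,\frac12]$ such that, for every finite interval $I\subset\Z$ and every $\lambda\in[-\frac12,\frac12]$, we have $\big|\sum_{i\in I}f_i\big|\le\frac12$ and
\begin{equation}\label{eq:sequence}
\Big|\sum_{i\in I}\big(1-|f_i-\lambda|\big)-|I|\sqrt{\tfrac12-\lambda^2}\,\Big|\le6.5 .
\end{equation}
\end{lemma}

\begin{proof}
Let $N(z)=\sqrt{(1+z^2)/2}$. Its derivative $\psi(z)=z/\sqrt{2(1+z^2)}$ is an odd increasing bijection from $[-1,1]$ to $[-\frac12,\frac12]$. Define $z_i\in[-1,1]$ for all $i\in\Z$ by
\[
z_0=1,\qquad z_{-1}=-\tfrac13,\qquad z_{2i}=-z_{2i+1}=\frac{1+z_i}{2},
\]
and put $f_i=\psi(z_i)$. Since $f_{2i}=-f_{2i+1}\ge0$, the sum $\sum_{i\in I}f_i$ cancels down to at most one non-negative and one non-positive term. This gives the first claim.

For the second, write $\lambda=\psi(r)$ and let $h_0(z)=1-|\psi(z)-\lambda|-\sqrt{\frac12-\lambda^2}$. We must bound $\sum_{i\in I}h_0(z_i)$. The function $h_0$ has mean zero on $[-1,1]$, because
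\[
\frac12\int_{-1}^1|\psi(z)-\lambda|\,dz=1-N(r)+\lambda r=1-\frac1{\sqrt{2(1+r^2)}}=1-\sqrt{\tfrac12-\lambda^2}.
\]
Define further continuous, piecewise smooth functions of mean zero on $[-1,1]$ by
\[
h_{n+1}(z)=h_n\big(\tfrac{1+z}2\big)+h_n\big(-\tfrac{1+z}2\big),
\qquad\text{so that}\qquad
h_n(z_{2i})+h_n(z_{2i+1})=h_{n+1}(z_i).
\]
Apart from at most two end terms, a sum of $h_n(z_i)$ over an interval is therefore a sum of $h_{n+1}(z_i)$ over an interval at most half as long. Iterating,
\[
\Big|\sum_{i\in I}h_0(z_i)\Big|\le2\sum_{n\ge0}\sup|h_n|\le2\sum_{n\ge0}\sup|h_n'| .
\]
The last step holds because each $h_n$ has mean zero, and any point of $[-1,1]$ has average distance at most $1$ from the others.

Let $V_n$ be the total variation of $h_n'$. From
$h_{n+1}'(z)=\frac12\big(h_n'(\frac{1+z}2)-h_n'(-\frac{1+z}2)\big)$
we see that both $V_{n+1}$ and $\sup|h_{n+1}'|$ are at most $V_n/2$. Finally, $h_0'=\pm\psi'$ with at most one change of sign, and $\psi'(z)=(1+z^2)^{-3/2}/\sqrt2$ rises from $1/4$ to $1/\sqrt2$ and falls back to $1/4$. Thus $\sup|h_0'|\le1/\sqrt2$ and $V_0\le2(1/\sqrt2-1/4)+\sqrt2$. The sum is at most $2(1/\sqrt2+V_0)\le5\sqrt2-1<6.5$.
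\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Use the sequence of Lemma~\ref{lem:sequence}, and let $v-u\ne0$ have non-negative coordinates. Put $n=s(v)-s(u)$ and $m=t(v)-t(u)$, so that $|m|\le n$. By Lemma~\ref{lem:sequence}, for every $\lambda\in[-\frac12,\frac12]$, the difference $\phi_\lambda(v)-\phi_\lambda(u)$ is within $6.5+0.5=7$ of
\[
n\sqrt{\tfrac12-\lambda^2}+m\lambda .
\]
By the Cauchy--Schwarz inequality, this expression is at most $\sqrt{(n^2+m^2)/2}=\|u-v\|_2$. Equality holds at $\lambda=m/\sqrt{2(n^2+m^2)}$, which lies in $[-\frac12,\frac12]$ since $|m|\le n$. Lemma~\ref{lem:formula} completes the proof.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

Theorem~\ref{thm:blocks} recovers the theorem of Cai et al., and Theorem~\ref{thm:constant} shows that the additive error on the weighted grid can be bounded by a constant. We have not obtained both guarantees from the same weighting.

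\begin{question}
Is there a weighting $w$ with $\|u-v\|_2-1\le\dist_w(u,v)\le\|u-v\|_2+O(1)$ for all $u,v\in\Z^2$?
\end{question}

The weights in Theorem~\ref{thm:constant} take infinitely many values, including $0$. The theorem therefore does not settle the older problem, discussed in~\cite{PPS90,PT26}, of achieving constant error with an unweighted graph on $\Z^2$.

\end{document}
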